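# Exact Entanglement Wedge Cross-Section and Its Monotonicity in Holographic Aether Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain the entanglement wedge cross-section (EWCS) of two parallel strips of arbitrary widths in holographic Aether gravity by quadratures, and prove how it depends on the system parameters. For non-negative Lorentz violation parameter $\beta$ and every connected configuration, the EWCS and the mutual information (MI) decrease with temperature. At fixed mass they increase with the charge and with $\beta$, so their non-monotonicity comes from holding the temperature fixed. For wide strips in the narrow-gap limit, the EWCS at fixed temperature has a single minimum, located exactly at $\beta=0$ for every temperature and charge, while the MI strictly decreases with $\beta$. For neutral branes the MI decreases with $\beta$ in every configuration. Contrary to an earlier numerical conclusion, the MI is not always monotonic in the charge.

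## I. Introduction

Entanglement entropy does not separate quantum from thermal contributions in a mixed state, which has motivated the study of other measures. In holography, the entropy and the MI are computed from minimal surfaces [1]. The entanglement of purification and the reflected entropy have been related to the EWCS [2–4]. Since the EWCS ends on minimal surfaces that themselves move when the state changes, its behavior is harder to establish.

Most analytic work on the EWCS in more than three bulk dimensions concerns strips of equal width, often in expansions at low or high temperature [5–7]. The importance of the moving endpoints was stressed in [7]. Unequal strips have been treated numerically [8–10], and [9] locates the cross-section by its orthogonality to the wedge. The MI of charged branes has been studied numerically and in limits [11, 12].

Chen, Xiong, Niu, Zhang and Liu [13] computed these quantities numerically in Aether gravity, a generally covariant theory that violates Lorentz symmetry. They found that the EWCS can be non-monotonic in the charge $Q$ and in $\beta$. They concluded that the holographic entanglement entropy (HEE) and the MI are always monotonic, independently of the configuration.

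Here we replace these observations by theorems, extend them, and correct one of them. Our main tool is an exact formula for the EWCS of unequal strips. To our knowledge, this formula, the monotonicity theorems for arbitrary configurations and the exact position of the minimum are new.

Section II describes the background. Sections III, IV and V treat the HEE, the MI and the EWCS, and Section VI summarizes. The Appendix proves the key inequality.

## II. Charged static solutions of Einstein-aether theory

### A. The black brane

With $z=1/r$, the planar solution used in [13] is

$$ds^2=\frac1{z^2}\Big(-f\,dt^2+\frac{dz^2}{f}+dx^2+dy^2\Big),\qquad f=1-mz^3+Q^2z^4+4\beta z^6, \tag{1}$$

where $m$ is the mass parameter. As in [13], we use the area prescription on constant-$t$ slices, and $T$ is the temperature of the Killing horizon $z_h=1/r_h$. We set $4G_N=1$ and quote areas per unit length in $y$.

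### B. The allowed parameter region

Define $u=z/z_h$, $A=Q^2z_h^4$ and $B=4\beta z_h^6$. Then

$$f=1-u^3-Au^3(1-u)-Bu^3(1-u^3),\qquad 4\pi T=r_h(3-A-3B). \tag{2}$$

We take $T>0$ and the branch with $4\pi\,\partial T/\partial r_h=3(1+A+5B)>0$, as in [13]. The allowed region is therefore the triangle

$$A\ge0,\qquad A+3B<3,\qquad 1+A+5B>0 .$$

At its vertices $(0,1)$, $(0,-\frac15)$ and $(9,-2)$, the function $-u\,\partial_uf$ equals $6u^3(1-u^3)$, $\frac65u^3(2+u^3)$ and $12u^3(1-u)^2(2+u)$, respectively. Since $f$ is affine in $(A,B)$, it decreases strictly from 1 to 0 throughout the region. The same argument, with vertices $(0,0)$, $(0,1)$ and $(3,0)$, gives $f\ge(1-u)^2$ when $\beta\ge0$.

Differentiating the horizon conditions, we find at fixed $z$

$$\begin{aligned}(1+A+5B)\,dr_h&=\tfrac{4\pi}3dT+\tfrac13z_h^3\,dQ^2+4z_h^5\,d\beta,\\ -df&=z^3\big[4\pi Tr_h\,dr_h+(z_h-z)\,dQ^2+4(z_h^3-z^3)\,d\beta\big].\end{aligned} \tag{3}$$

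So raising any one of $T,Q^2,\beta$ raises $r_h$ and lowers $f$.

At fixed $T$ and $Q$ we may use $r_h$ in place of $\beta$. A dot will denote $r_h\,d/dr_h$ along this line at fixed $u$. From (2), $\dot A=-4A$ and $\dot B=1+A-B$, so

$$f+\dot f=(1-u^3)^2+Au^3(1-u)^2(2+u). \tag{4}$$

## III. The holographic entanglement entropy

The area of a $y$-invariant surface is a length in the metric

$$dl^2=N^2dR^2+R^2dx^2,\qquad R=z^{-2},\qquad N(R)=\frac{z}{2\sqrt f}.$$

The function $N$ decreases from infinity at $R_h=r_h^2$ to zero at the boundary. Along a geodesic, $p=R^2\,dx/dl$ is conserved. With $s=RN\,dR/dl$, the geodesic equations become

$$R^2=p^2+s^2,\qquad dl=N\,ds,\qquad dx=\frac{pN}{R^2}\,ds. \tag{5}$$

Let $z_*=p^{-1/2}$ be the turning point and $v=z/z_*$. The width of the strip is

$$w(p)=2z_*\int_0^1\frac{v^2\,dv}{\sqrt{(1-v^4)f}}.$$

It increases from zero to infinity with $z_*$. After the state-independent divergence is removed, the entropy is

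$$S(w)=\min_{p\ge R_h}\,[\,pw+\Sigma(p)\,],\qquad \Sigma(p)=\frac2{z_*}\Big[-1+\int_0^1\Big(\sqrt{\frac{1-v^4}{f}}-1\Big)\frac{dv}{v^2}\Big], \tag{6}$$

because $\Sigma'(p)=-w(p)$. In particular $S'(w)=p$. We write $\Sigma(R_h)=2r_hC(A,B)$.

We will use the integrals $J_n=\int_0^1v^{n+2}(1-v^4)^{-1/2}dv$. They obey $J_{n+4}=\frac{n+3}{n+5}J_n$, with $J_0=\sqrt\pi\,\Gamma(\frac34)/\Gamma(\frac14)=0.5990\ldots$ and $J_3=\pi/8$. For small $w$, both $1/z_*-2J_0/w$ and $S+4J_0^2/w$ are $O(w^2)$.

Under a deformation $\delta f=-z^3\varphi(z)$ at fixed $w$, Eq. (6) gives

$$D(w)\equiv\delta S=\frac2{z_*}\int_0^1\frac{\sqrt{1-v^4}}{v^2}\,\delta\big(f^{-1/2}\big)\,dv. \tag{7}$$

By (3), the HEE of every strip increases strictly with $T$, $Q^2$ and $\beta$.

The MI and the EWCS also depend on how the turning point moves. Define

$$h=-zf'/f,\qquad \kappa=(2+h)f,\qquad K=\langle\kappa/v^3\rangle,$$

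where $\langle\cdot\rangle$ is the mean over $0<v<1$ with weight $v^5f^{-3/2}(1-v^4)^{-1/2}dv$. Varying $w(p)$ gives

$$\eta\equiv\delta p=D'(w)=2z_*\langle\varphi\rangle/K .$$

**Lemma 1.** *The function*

$$H(v)=\frac{v^3}{2f}\big(K\varphi-\langle\varphi\rangle v\kappa\big)-\langle\varphi\rangle\frac{d\ln\eta}{d\ln z_*} \tag{8}$$

*is negative on $[0,1]$ in each of the following cases:*

1. *$\beta\ge0$, and $\varphi$ is smooth, non-decreasing and positive for $z>0$.*
2. *The deformation raises one of $T,Q^2,\beta$ with the other two fixed, and $wr_h\le\varepsilon_0$, where $\varepsilon_0>0$ is an absolute constant.*

*Proof.* Case 1 is proved in the Appendix. In case 2, let $z_*/z_h\to0$. By (2) and (3), $f$ and $\varphi/\varphi(0)$ tend to 1 together with their $v$-derivatives, uniformly in the allowed region. Hence $K\to K_0=2J_0/J_3<3.06$ and

$$H/\varphi(0)\to v^3(K_0/2-v)-1<0$$

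uniformly in $v$. Finally, $f<1$ implies $z_*<w/(2J_0)$, so small $wr_h$ suffices. ∎

The inequality $H(0)<0$ says that $D$ is strictly convex in $w$.

## IV. The holographic mutual information

Consider strips of widths $a\ge c$ separated by a gap $b$, and put $W=a+b+c$. The wedge is connected when

$$I=S(a)+S(c)-S(b)-S(W)$$

is positive. Otherwise the MI and the EWCS vanish. Derivatives below refer to the connected phase. For two half-planes, $a,c\to\infty$, we have

$$I=2r_hC-R_hb-S(b). \tag{9}$$

**Theorem 1.**

*(a) Let $\beta\ge0$. In every configuration, $I$ strictly decreases with $T$ at fixed $Q,\beta$. At fixed $m$ it strictly increases with $Q^2$ and with $\beta$.*

*(b) At fixed $T$ and $Q$, $I$ strictly decreases with $\beta$ over the whole allowed range in two cases: for every configuration when $Q=0$, and for half-planes with any gap and any $Q$.*

*(c) Fix any $T>0$, $\beta\ge0$, $a$ and $c$. For all sufficiently small $b$, the MI is not monotonic in $Q$. It rises above its value at $Q=0$ and later vanishes.*

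If $D>0$ and $D/w$ is increasing, then $D(a)+D(c)<D(W)$, so $\delta I<0$. We use this for (a) and for the first case of (b).

*Proof of (a).* Raising $T$ corresponds to a positive constant $\varphi$. Lowering $Q^2$ or $\beta$ at fixed $m$ corresponds to $\varphi=z$ or $\varphi=4z^3$. By Lemma 1, $D$ is strictly convex, and $D(0)=0$. Thus $D/w$ increases. ∎

*Proof of (b) for $Q=0$.* Here $f=(1-u^3)(1-Bu^3)$, so

$$f^{-1/2}=\sum_{k\ge0}e_ku^{3k},\qquad e_k=\frac1\pi\int_0^\pi\sigma^k\,d\vartheta,\qquad \sigma=\cos^2\vartheta+B\sin^2\vartheta .$$

Take $\delta r_h=r_h$. Then $\delta B=1-B$, and $\delta(\sigma u^3)=(1+2\sigma)u^3$ at fixed $z$. Put $u_*=z_*/z_h$ and use $\int_0^1v^{n-2}\sqrt{1-v^4}\,dv=2J_n/(n-1)$ in (7). This gives

$$\frac Dw=2r_h^2u_*\,\frac{\sum_k\alpha_k\gamma_k\,J_{3k}e_ku_*^{3k}}{\sum_kJ_{3k}e_ku_*^{3k}},\qquad \alpha_k=\frac{(3k+3)J_{3k+3}}{(3k+2)J_{3k}},\qquad \gamma_k=\frac13+\frac{2e_{k+1}}{3e_k}.$$

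The $e_k$ are positive, as shown below. Differentiate in $u_*$ and collect the terms of the resulting double sum in pairs $j<k$. Each pair carries the factor $(3k-3j+1)\alpha_k\gamma_k-(3k-3j-1)\alpha_j\gamma_j$, and the diagonal terms are positive. So it suffices to prove

$$\frac{\alpha_k\gamma_k}{\alpha_j\gamma_j}>1-\frac2{3k+1}\qquad(j<k). \tag{10}$$

Write $n=3k$. Since $J_n$ is log-convex in $n$,

$$\frac{n+3}{n+5}\Big(1+\frac1{2n+16}\Big)\le\frac{J_{n+3}}{J_n}\le\Big(\frac{n+3}{n+5}\Big)^{3/4}\le1-\frac3{2n+10}.$$

Together with $\alpha_0=3J_3/(2J_0)<1$, this yields $1-\frac1{4(k+1)}\le\alpha_k\le1$.

For $B\ge0$ we have $\sigma\ge0$. The $e_k$ are then positive, and $\gamma_k$ is non-decreasing by the Cauchy–Schwarz inequality.

For $-\frac15<B<0$, the recurrence $(k+1)e_{k+1}=(k+\frac12)(1+B)e_k-kBe_{k-1}$ shows that $e_k>0$. It also shows that $d_k=1-e_{k+1}/e_k$ obeys

$$(k+1)d_k=\frac{1-B}2+B\,\frac{kd_{k-1}}{1-d_{k-1}},\qquad d_0=\frac{1-B}2 .$$

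Induction gives $0\le(k+1)d_k\le\frac35$, and therefore $1-\frac2{5(k+1)}\le\gamma_k\le1$.

For either sign of $B$, the ratio in (10) is at least $1-\frac{13}{20(k+1)}$, which exceeds $1-\frac2{3k+1}$. ∎

*Proof of (b) for half-planes.* The last two terms of (9) decrease with $\beta$. For the first term, the convexity of $f\mapsto f^{-1/2}$ and Eq. (4) give

$$f^{-1/2}-\tfrac12\dot f f^{-3/2}\le(f+\dot f)^{-1/2}\le(1-u^3)^{-1}.$$

Since $1-u^4<(1-u^3)(1+u^3/2)^2$, it follows that

$$\frac{d(r_hC)}{dr_h}<-1+\int_0^1\Big(\frac{1+u^3/2}{\sqrt{1-u^3}}-1\Big)\frac{du}{u^2}=-1+\Big[\frac{1-\sqrt{1-u^3}}u\Big]_0^1=0 .\qquad∎$$

*Proof of (c).* As $Q\to\infty$, we have $r_h\to\infty$ and $(A,B)\to(3,0)$. Fix $w$. The bound $f\ge(1-u)^2$ gives $1-u_*\le2J_0/(r_hw)\to0$. By (6), $\Sigma(p)\le S-R_hw\le\Sigma(R_h)$. Dominated convergence then gives

$$S(w)=R_hw+2r_h\,[\,C(3,0)+o(1)\,]. \tag{11}$$

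The sign $C(3,0)>0$ is the area theorem violation found numerically in [14]. To prove it, put $\rho=1/u$ and

$$P=\rho+\rho^2+\rho^3,\qquad Y=\sqrt{\frac{P+1}{P-3}},\qquad G=\frac\rho P\sqrt{(P+1)(P-3)} .$$

Then $C(3,0)=-1+\int_1^\infty(Y-1)\,d\rho$. Since $G(1)=0$ and $G-\rho\to0$ at infinity,

$$C(3,0)=\int_1^\infty(Y-G')\,d\rho=\int_1^\infty Y\,\frac{\rho^2(\rho-1)(\rho^2+4\rho+1)}{P^2(P+1)}\,d\rho>0 .$$

As $b\to0$, $I-4J_0^2/b$ tends to $S(a)+S(c)-S(a+c)$. By (11), this limit diverges to $+\infty$ with $Q$. So there is a $Q_1$ with $I(Q_1)>I(0)>0$ for all small $b$.

For fixed $b$, Eq. (11) gives $S(a)+S(c)-S(b)-S(W)=-2R_hb+o(r_h)$ as $Q\to\infty$. The MI therefore vanishes at large $Q$. ∎

## V. The entanglement wedge minimum cross-section

### A. Exact solution

Let $p_1>p_2$ be the momenta of the minimal surfaces of widths $b$ and $W$. On the $(p,s)$ plane, with $R=\sqrt{p^2+s^2}$, define

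$$\mu=-\frac{N'(R)}R>0,\qquad L(k)=\int_{p_2}^{p_1}N\big(\sqrt{p^2+k^2}\,\big)\,dp .$$

**Theorem 2.** *In the connected phase the minimum cross-section is unique. Its area is*

$$E_W=L(q),\qquad\text{where } q\ge0 \text{ is the unique solution of}\quad\int_{p_2}^{p_1}dp\int_q^\infty\mu\,ds=c. \tag{12}$$

*Equivalently,*

$$E_W=\min_{q\ge0}\Big[cq+\int_0^1L(q/\tau)\,d\tau\Big]. \tag{13}$$

*Proof.* The one-form $\omega=N(p\,ds-s\,dp)/R^2$ has $d\omega=-\mu\,dp\wedge ds$. By (5) and Stokes' theorem, $w(p)$ is the integral of $\mu$ over the half-plane to the right of $p$. The slab $p_2<p<p_1$ thus has total weight $W-b=a+c$, half of it at $s>0$. So (12) has exactly one solution $q\ge0$.

A cross-section must join the two geodesics that bound the wedge. Their separation diverges at the AdS boundary, so a shortest joining curve exists. It is a geodesic orthogonal to both.

In the orthonormal frame along $(x,R)$, the bounding geodesics have tangents $(p_i,s)/R$. Their normals pointing deeper into the bulk are $(s,-p_i)/R$. Write the tangent of the cross-section as $(q,-p)/R$, where $q$ is its conserved momentum. By (5),

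$$dl=-N\,dp,\qquad dx=-\frac{qN}{R^2}\,dp$$

along it. Orthogonality says that it starts at $(p,s)=(p_1,q)$ and ends at $(p_2,q)$. Its length is therefore $L(q)$.

Now go from the tip of the inner geodesic to the cross-section, along the cross-section, and on to the tip of the outer geodesic. In the $(p,s)$ plane this path follows three sides of the rectangle $[p_2,p_1]\times[0,q]$, with $dx=\omega$ on each. On the fourth side $\omega$ vanishes. The two tips are offset by $(a-c)/2$, so Stokes' theorem gives

$$\frac{a-c}2=\int_{p_2}^{p_1}dp\int_0^q\mu\,ds .$$

This is equivalent to (12), and it fixes the cross-section.

Finally, $s\mu=-\partial_sN$ gives

$$\int_q^\infty(s-q)\mu\,ds=\int_q^\infty\frac{qN}{s^2}\,ds=\int_0^1N\big(\sqrt{p^2+q^2/\tau^2}\,\big)\,d\tau .$$

The bracket in (13) is thus $cq+\int_{p_2}^{p_1}dp\int_q^\infty(s-q)\mu\,ds$. It is strictly convex in $q$ and stationary at (12), where it equals $L(q)$. ∎

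For $a=c$ we have $q=0$, and (12) reduces to the familiar formula for equal strips.

### B. Monotonicity in every configuration

**Theorem 3.** *Let $\beta\ge0$. In every connected configuration, $E_W$ strictly decreases with $T$ at fixed $Q,\beta$. At fixed $m$ it strictly increases with $Q^2$ and with $\beta$.*

*For either sign of $\beta$, if $Wr_h\le\varepsilon_0$, then $E_W$ strictly decreases with each of $T,Q^2,\beta$ when the other two are fixed.*

*Proof.* Because (13) is a minimum, $\delta E_W=\int_0^1\delta L(q/\tau)\,d\tau$, where $\delta L$ is taken at fixed argument. The limits $p_i$ move by $\eta(p_i)$, so

$$\delta L(k)=\int_{p_2}^{p_1}\big[\delta N+\partial_p(\eta N)\big]dp,\qquad N=N\big(\sqrt{p^2+k^2}\,\big).$$

With $v^2=p/R$, we have

$$\delta\ln N=\frac{z^3\varphi}{2f},\qquad \partial_p\ln N=-\frac{z_*^2v^4\kappa}{4f},\qquad \partial_p\eta=-\frac{z_*^2\eta}2\,\frac{d\ln\eta}{d\ln z_*}.$$

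Therefore

$$\delta L(k)=\int_{p_2}^{p_1}\frac{z_*^3N}{K}\,H(v)\,dp. \tag{14}$$

Lemma 1 makes this negative for every $k$. The choices of $\varphi$ are those in the proof of Theorem 1(a) and in (3). ∎

The term $\partial_p(\eta N)$ describes the motion of the wedge, and it is absent from the variational argument in [13]. It is essential. The term $\delta N$ alone would make the EWCS grow with temperature.

Theorem 3 also identifies the origin of the non-monotonicity. For $\beta\ge0$,

$$\partial_\beta E_W\big|_T=\partial_\beta E_W\big|_m+\partial_mE_W\;\partial_\beta m\big|_T .$$

The first term is always positive and the second always negative. The same holds for $Q^2$, and for the MI.

### C. The minimum at $\beta=0$

Since $N$ is decreasing, $L(q)\le L(0)$. The domain of integration in (12) lies in the first quadrant, outside the radius $R_2=\sqrt{p_2^2+q^2}$. Hence $c\le\frac\pi2N(R_2)$. Changing the variable in $L(q)$ from $p$ to $R$, we obtain

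$$\int_{R_c}^{p_1}N\,dR\le E_W\le\int_{R_h}^{p_1}N\,dR,\qquad\text{where } N(R_c)=\frac{2c}\pi. \tag{15}$$

For $a,c\to\infty$ and $b\to0$, at any relative rates, it follows that

$$E_W-\frac{2J_0}b\;\to\;\mathcal E\equiv r_h\Big[-1+\int_0^1\big(f^{-1/2}-1\big)\frac{du}{u^2}\Big]. \tag{16}$$

The convergence is uniform on compact parts of the allowed region. The wedge is connected there, because $I=4J_0^2/b+O(1)$.

**Theorem 4.** *Throughout the allowed region,*

$$\frac{\partial\mathcal E}{\partial\beta}\bigg|_{T,Q}=\frac{16\,\beta}{r_h^{11}(1+A+5B)}\int_0^1\frac{u(1-u^3)^2}{f^{3/2}}\,du. \tag{17}$$

*Thus, for every $T$ and $Q$, $\mathcal E$ strictly decreases for $\beta<0$ and strictly increases for $\beta>0$.*

*Proof.* From (16),

$$\frac{d\mathcal E}{dr_h}=-1+\int_0^1\Big(\frac{2f-\dot f}{2f^{3/2}}-1\Big)\frac{du}{u^2}.$$

Expanding with (2) and (4) gives

$$\begin{aligned}2f-\dot f&=2-(1+5A+3B)u^3+6Au^4-(1+A-3B)u^6\\&=(2+4u^3)f+(1-u^3)\,u\,\partial_uf+2Bu^3(1-u^3)^2 .\end{aligned}$$

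The integrand is therefore

$$\frac d{du}\Big(\frac1u-\frac{1-u^3}{u\sqrt f}\Big)+B\,\frac{u(1-u^3)^2}{f^{3/2}} .$$

Since $f$ has a simple zero at $u=1$, the total derivative integrates to 1 and cancels the $-1$. Multiplying by $\partial_\beta r_h$ from (3) gives (17). ∎

Take any compact allowed interval of $\beta$ with 0 in its interior. By uniform convergence, the EWCS of sufficiently wide and close strips attains its minimum inside this interval, and the minimizers tend to $\beta=0$ in the limit (16). On the same interval the MI strictly decreases, for half-planes at any $Q$ and for finite strips at $Q=0$. This proves the contrast between the two measures along $\beta$ that was observed in [13].

### D. Strips of finite width

**Theorem 5.** *Fix $a$, $c$ and $T$. Let $\lambda$ be $Q^2$ or $\beta$, with the other fixed and non-negative, and suppose that $(a+c)r_h<\varepsilon_0$ at $\lambda=0$. Then, for all sufficiently small $b$, $E_W$ first decreases with $\lambda$ and later exceeds its initial value, while the wedge remains connected.*

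*Proof.* The initial decrease follows from Theorem 3. At $\lambda=0$, the upper bound in (15) keeps $E_W-2J_0/b$ bounded above as $b\to0$. At any fixed $\lambda$, the lower bound gives

$$\liminf_{b\to0}\Big(E_W-\frac{2J_0}b\Big)\ge r_h\Big[-\frac1{u_c}+\int_0^{u_c}\big(f^{-1/2}-1\big)\frac{du}{u^2}\Big],\qquad \sqrt{f(u_c)}=\frac{\pi u_c}{4cr_h}.$$

As $\lambda\to\infty$, $r_h\to\infty$ and $u_c\to1$. Moreover, $(A,B)$ tends to $(3,0)$ or $(0,1)$, where $f$ has a double zero at $u=1$. By Fatou's lemma the right-hand side diverges.

So there is a $\lambda_1$ with $E_W(\lambda_1)>E_W(0)$ for all small $b$. For small $b$ we also have $I=4J_0^2/b+O(1)>0$ on $[0,\lambda_1]$. ∎

The non-monotonicity does depend on the configuration. For example, take $Q=0$, $a=c$ and $Wr_h<\varepsilon_0$ at $\beta=0$, and tune $b/W$ so that the wedge disconnects at $\beta=0$. By Theorems 1(b) and 3, the EWCS then decreases for $\beta<0$ and vanishes afterwards.

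## VI. Discussion

We have reduced the EWCS of arbitrary parallel strips to quadratures. For $\beta\ge0$, the EWCS and the MI are monotonic in each of $m$, $Q^2$ and $\beta$ in every connected configuration. This includes the AdS$_4$ Schwarzschild and Reissner–Nordström branes. The different temperature dependence reported in [8] refers to quantities measured in units of the chemical potential.

At fixed temperature, the direct effect of $Q$ or $\beta$ competes with the accompanying increase in mass. Along $Q$, this can make both measures non-monotonic. Along $\beta$, the MI decreases in the cases of Theorem 1(b), while the EWCS of wide, close strips turns around exactly where the Lorentz violation parameter vanishes.

Three questions remain open. We have not extended Theorems 1(a) and 3 to strips of general size at $\beta<0$. We have not extended Theorem 1(b) to finite strips at $Q\ne0$. Nor have we shown that the minimum of the EWCS is unique away from the limit (16).

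The proof of Theorem 2 relies on homogeneity and on the decrease of $N$, and not on the explicit form of $f$. It can therefore be used in other models with these properties.

## Appendix: Proof of Lemma 1, case 1

Write $\theta=v\partial_v$, and let a star denote the value at $v=1$. Let $H_1$ and $\Gamma=1-d\ln K/d\ln z_*$ be the values of $H$ and $d\ln\eta/d\ln z_*$ for $\varphi=1$. We repeatedly use Chebyshev's inequality: multiplying a weight by an increasing function raises the mean of an increasing function and lowers that of a decreasing one.

**Step 1: $h$ increases with $z$.** From (1),

$$\theta h=h^2+3h-U,\qquad U=(4Q^2z^4+72\beta z^6)/f,$$

and $U$ is non-negative and non-decreasing. Thus $\theta^2h\le(2h+3)\theta h$. If $\theta h\le0$ at some point, it stays so at larger $z$. This contradicts $h\to\infty$ at the horizon.

**Step 2: $K\le2\kappa_*$.** The ratio $\kappa_*/K$ is the mean of $\kappa_*v^3/\kappa$ with weight $(v^{-4}-1)^{-1/2}dN$. Put $e^{-\Lambda}=N/N_*=v\sqrt{f_*/f}\le v$. By Step 1,

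$$\kappa_*v^3/\kappa\ge v^3f_*/f\ge e^{-3\Lambda}.$$

Also $d\ln(1/v)/d\Lambda=(1+h/2)^{-1}$ increases with $\Lambda$. So $v^{-4}-1$ is convex in $\Lambda$ and vanishes at $\Lambda=0$. The weight is then $e^{-\Lambda}\Lambda^{-1/2}d\Lambda$ times a decreasing function. Hence the mean of $e^{-3\Lambda}$ is at least $4^{-1/2}=\frac12$.

**Step 3: an identity for $\Gamma$.** For $G$ vanishing at $v=1$, integration by parts gives

$$-\langle\theta G\rangle-\tfrac32\langle hG\rangle=\Big\langle\Big(6+\frac{2v^4}{1-v^4}\Big)G\Big\rangle. \tag{A1}$$

The derivative $z_*\partial_{z_*}$ multiplies the unnormalized weight by $\frac32h$. With $\Delta=\kappa/v^3-\kappa_*$, this gives

$$\Gamma K=-2K-\langle\theta\Delta\rangle-\tfrac32\langle h\Delta\rangle+\tfrac32\langle h\rangle\langle\Delta\rangle .$$

Applying (A1),

$$\Gamma K=\big(4+\tfrac32\langle h\rangle\big)\langle\Delta\rangle-2\kappa_*+\Big\langle\frac{2v^4\Delta}{1-v^4}\Big\rangle. \tag{A2}$$

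**Step 4: a normal form.** Neither (A2) nor $H_1$ is affected by rescaling $f$. Dividing $f$ by $f_*(1+h_*/3)$, we can write

$$f=g+\epsilon_1(1-4v^3+3v^4)+\epsilon_2(1-v^3)^2,\qquad g=1-Mv^3,$$

with $\epsilon_i\ge0$ and $M=h_*/(3+h_*)$. Put $\nu=1-M$ and $\epsilon=\epsilon_1+\epsilon_2$. Then $f_*=\nu$ and $\kappa_*=3-\nu$.

The functions

$$j=\frac{3v^3}{1+v+v^2},\qquad \tau=\frac{\nu v^3}g,\qquad \chi=\frac{v(1-v^3)}{1-v^4}$$

are increasing, and $v^3\le j\le1$. With $\Delta_0=2(v^{-3}-1)$, we have

$$\frac fg=1+\big[\epsilon_1(1-j)+\epsilon_2(1-v^3)\big](1-\tau),\qquad \frac\Delta{\Delta_0}=1+\epsilon_1(1+j)+\epsilon_2(1+2v^3).$$

So $f/g$ is non-increasing, and

$$1\le f/g\le1+\epsilon-\epsilon v^3,\qquad \Delta\ge\Delta_0(1+\epsilon+\epsilon v^3). \tag{A3}$$

**Step 5: bounds on the terms of (A2).** Since $f/g$ is non-increasing, $h\ge h_*\tau$. In the variable $\tau$, the weight is $\Omega\,(1-\tau)^{-1/2}d\tau$ with $\Omega=v^{5/2}\chi^{1/2}(g/f)^{3/2}$.

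From $d\ln v^3/d\ln\tau=g\ge\nu$ we get $d\ln\Omega/d\ln\tau\ge5\nu/6$. Integrating $d(\tau\sqrt{1-\tau}\,\Omega)$ then gives $\frac12\langle\tau\rangle\ge(1+\frac56\nu)(1-\langle\tau\rangle)$. Hence

$$\langle h\rangle\ge h_*\,\frac{6+5\nu}{9+5\nu}\ge h_*\Big(\frac23+\frac\nu9\Big). \tag{A4}$$

By (A3), the last term of (A2) is at least $4(1+\epsilon)\langle\chi\rangle$. By Chebyshev's inequality, $\langle\chi\rangle$ is at least its value for $f=1$. For $f=1$ we have $\Gamma=1$, and (A2) gives $4\langle\chi\rangle=12-3K_0>\frac{14}5$.

Define $\ell=\langle\Delta\rangle/(2\nu)$, so that $K=3-\nu+2\nu\ell$. Collecting the bounds,

$$\Gamma K\ge\ell(6+3\nu-\nu^2)-2(3-\nu)+\tfrac{14}5(1+\epsilon). \tag{A5}$$

**Step 6: if $\epsilon\le\frac94$, then $\ell\ge10/n$, where $n=9+15\nu-4\nu^2$.** Let $\langle\cdot\rangle_g$ denote the mean with $f$ replaced by $g$. By (A3),

$$\langle\Delta\rangle\ge\langle\Delta_0\,\psi(v^3)\rangle_g,\qquad \psi(\xi)=\frac{1+\epsilon+\epsilon\xi}{(1+\epsilon-\epsilon\xi)^{3/2}} .$$

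The function $\psi$ is convex and non-decreasing. In the variable $\xi=v^3$, the weight multiplied by $\Delta_0$ is $(1-\xi)d\xi$ times an increasing function, so its mean of $\xi$ is at least $\frac13$.

With $k=2\epsilon/3\le\frac32$, we have $\psi(\frac13)^2=(1+2k)^2/(1+k)^3\ge1$. Jensen's inequality therefore gives

$$\ell\ge\frac{\langle\Delta_0\rangle_g}{2\nu}=\Big\langle\frac{1-\tau}\tau\Big\rangle_g .$$

The weight here is $v^3(1-\tau)^{-1/2}d\tau$ times the decreasing factor $(\chi/v)^{1/2}$. Dropping this factor lowers the mean. Substituting $\tau=1-\sigma^2$, we find

$$\frac1\ell\le\frac1Y-\nu,\qquad Y=\int_0^1\frac{\sigma^2\,d\sigma}{1-M\sigma^2}=\sum_{i\ge0}\frac{M^i}{2i+3}.$$

Now $n/10+\nu=3-\frac{17}{10}M-\frac25M^2$, and

$$\Big(\frac n{10}+\nu\Big)Y=1+\frac M{30}-\frac{47M^2}{1050}+\frac{11M^3}{1050}+\frac{37M^4}{1386}+\cdots .$$

All later coefficients are positive. The series is thus at least $1+\frac M{60}(1-M)^2(2+M)\ge1$, which proves $1/\ell\le n/10$.

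**Step 7: $\Gamma>\ell$ and $\Gamma\ge1-\frac23\nu$.** By (A5), it suffices to show

$$\begin{aligned}\ell(3+4\nu-\nu^2-2\nu\ell)&>6-2\nu-\tfrac{14}5(1+\epsilon),\\ \ell(6+\nu+\tfrac13\nu^2)&\ge(3-\nu)(3-\tfrac23\nu)-\tfrac{14}5(1+\epsilon).\end{aligned} \tag{A6}$$

Step 2 gives $2\nu\ell\le3-\nu$, so both left-hand sides are positive. For $\epsilon\ge\frac94$, both right-hand sides are negative.

For $\epsilon\le\frac94$, we may set $\epsilon=0$ on the right and replace $\ell$ by $10/n$ on the left. In the first line this replacement lowers the left-hand side by at least $(\ell-10/n)\,\nu\,(5-\nu-\frac{20}9)\ge0$. After multiplication by $n^2$ and $n$, respectively, the differences between the two sides become

$$\big(10.8-92\nu+440.4\nu^2\big)+\nu^3\big(380-251.2\nu+32\nu^2\big),$$

$$\tfrac{21}5-38\nu+\tfrac{1457}{15}\nu^2-30\nu^3+\tfrac83\nu^4 .$$

Both brackets in the first expression are positive on $[0,1]$. For $\nu\le\frac13$, the second expression is at least $4.2-38\nu+87\nu^2$, which has negative discriminant. On $[\frac13,1]$ it is increasing. This proves (A6).

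**Step 8: $H_1<0$.** We have $H_1(0)=-\Gamma<0$. For $v>0$, we must show that

$$V(v)\equiv v\kappa+2\Gamma f/v^3>K .$$

At $v=1$ this is the inequality $\Gamma>\ell$. Moreover $\kappa+\theta\kappa=f(2+2h-U)$, so

$$\theta V\le\frac{2f}{v^3}\big[(1+h)-\Gamma(3+h)\big]\le0 .$$

The last step uses $\frac{1+h}{3+h}\le\frac{1+h_*}{3+h_*}=1-\frac23\nu\le\Gamma$. Hence $V(v)\ge V(1)>K$.

**Step 9: general $\varphi$.** Put $G=\varphi_*-\varphi\ge0$. From (8),

$$H=\langle\varphi\rangle H_1+\frac{v^3K}{2f}\big(\varphi-\langle\varphi\rangle\big)-z_*\partial_{z_*}\langle\varphi\rangle .$$

By Step 2, the middle term is at most $K\langle G\rangle/(2f_*)\le(2+h_*)\langle G\rangle$. By (A1) and (A4),

$$z_*\partial_{z_*}\langle\varphi\rangle=-\langle\theta G\rangle-\tfrac32\langle hG\rangle+\tfrac32\langle h\rangle\langle G\rangle\ge(6+h_*)\langle G\rangle .$$

Therefore $H\le\langle\varphi\rangle H_1<0$. ∎

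## References

[1] S. Ryu and T. Takayanagi, arXiv:hep-th/0603001.

[2] T. Takayanagi and K. Umemoto, arXiv:1708.09393.

[3] P. Nguyen, T. Devakul, M. G. Halbasch, M. P. Zaletel and B. Swingle, arXiv:1709.07424.

[4] S. Dutta and T. Faulkner, arXiv:1905.00577.

[5] K. Babaei Velni, M. R. Mohammadi Mozaffar and M. H. Vahidinia, arXiv:1903.08490.

[6] N. Jokela and A. Pönni, arXiv:1904.09582.

[7] M. Sahraei, M. J. Vasli, M. R. Mohammadi Mozaffar and K. Babaei Velni, arXiv:2105.12476.

[8] P. Liu, Y. Ling, C. Niu and J.-P. Wu, arXiv:1902.02243.

[9] P. Liu and J.-P. Wu, arXiv:2009.01529.

[10] P. Jain, N. Jokela, M. Järvinen and S. Mahapatra, arXiv:2211.07671.

[11] E. Tonni, arXiv:1011.0166.

[12] S. Kundu and J. F. Pedraza, arXiv:1602.07353.

[13] C.-Y. Chen, W. Xiong, C. Niu, C.-Y. Zhang and P. Liu, JHEP 08 (2022) 123, arXiv:2109.03733.

[14] N. I. Gushterov, A. O'Bannon and R. Rodgers, arXiv:1708.09376.
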